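# Delay spread sets a sharp limit on the multistability of large coupled oscillator systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many coherent attractors can coexist in the Kuramoto model with Lorentzian frequencies and gamma-distributed interaction delays of mean $T$ and standard deviation $\sigma$. Working with the reduced equations of Lee, Ott and Antonsen, we prove that delay spread causes a sideband instability that no coupling strength can overcome. At fixed $T$ and central frequency, the largest number of attractors over all couplings is asymptotic to $T/\pi\sigma$ as $\sigma\to0$. We also derive the crossover to uniform delay in closed form, and we find the strong-coupling count to within two for each gamma distribution in the family considered.

---

Signals exchanged by neurons, cellular clocks, lasers and many other oscillators take time to arrive [1]. One consequence is multistability, in which the same population can synchronize at several different frequencies. For Kuramoto oscillators with a single common delay this was studied in Refs. [2–4], and for identical oscillators the number of stable frequencies grows without limit with the coupling. Lee, Ott and Antonsen [5] used the reduction of Ref. [6] to treat a distribution of delays. Computing stable coherent states for two parameter sets, they observed that their number $\mathcal N$ falls as the delays are spread out.

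Later work obtained normal forms at the onset of coherence [7–9] and the bifurcation diagram for exponential delays [10]. In a different model, where the phase is averaged over the delays before it enters the coupling, stability depends only on the mean delay [11]. For a single long delay, the coexistence of many periodic states and their Eckhaus instability are well understood [12,13], and a spread of long delays has recently been related to a Ginzburg–Landau description [14]. We take from Refs. [12,13] the idea of a limiting continuous spectrum. To our knowledge, no earlier work gives a law for the dependence of $\mathcal N$ on the spread. Here we show that (a) $\mathcal N$ is at most of order $T/\sigma$, uniformly in all parameters, with sharp constant $1/\pi$ at fixed central frequency; (b) for narrow distributions $\mathcal N$ follows from an explicit stability boundary, which moves monotonically with $\sigma$; and (c) at strong coupling $\mathcal N$ obeys bounds that coincide for most members of the gamma family.

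We consider the system
$$\dot\theta_i=\omega_i+\frac kN\sum_{j=1}^N\sin[\theta_j(t-\tau_{ij})-\theta_i(t)],\qquad k>0 .$$
The frequencies are Lorentzian with center $\omega_0$ and half-width $\Delta>0$. The delays have density $h(\tau)\propto\tau^ne^{-(n+1)\tau/T}$, with integer $n\ge1$. For $N\to\infty$, Ref. [5] reduces the dynamics of the order parameter $z$ to
$$\dot z=(i\omega_0-\Delta)z+\frac k2(r-r^*z^2),\qquad r(t)=\int_0^\infty h(\tau)z(t-\tau)\,d\tau .\tag{1}$$
All our results concern Eq. (1). The Laplace transform of $h$ and the delay spread are
$$H(s)=(1+sT/p)^{-p},\qquad \sigma=T/\sqrt p,\qquad p=n+1 .$$
Uniform delay is the case $n=\infty$.

A coherent state is a solution $z=\sqrt q\,e^{i\Omega t}$ with $0<q<1$. Write $(k/2)H(i\Omega)=e^{-i\phi}/b$ with $b>0$. Then Eq. (1) gives
$$b\Delta=(1-q)\cos\phi,\qquad b(\omega_0-\Omega)=(1+q)\sin\phi ,\tag{2}$$
so we may take $|\phi|<\pi/2$. Define
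$$A=e^{-i\phi}+qe^{i\phi},\qquad P_\pm(s)=1+qe^{\pm2i\phi}+bse^{\pm i\phi},\qquad F_\pm(s)=\frac{H(s\pm i\Omega)}{H(\pm i\Omega)} .$$
Linearization gives $(P_+-F_+)(P_--F_-)=q^2F_+F_-$, the characteristic equation of Ref. [5]. We have $|P_+|=|bs+A|$, $|P_-|=|bs+A^*|$ and $\operatorname{Re}A>0$. Hence the eigenvalues with $\operatorname{Re}s\ge0$ are the zeros of
$$D(s)=1-\ell_+-\ell_-+(1-q^2)\ell_+\ell_-,\qquad \ell_\pm=F_\pm/P_\pm .\tag{3}$$

Phase invariance gives $D(0)=0$. A state is *stable* if this zero is simple and there is no other zero with $\operatorname{Re}s\ge0$. It is *unstable* if there is a zero with $\operatorname{Re}s>0$. As in Ref. [5], $\mathcal N$ is the number of stable states. Our upper bounds count all states that are not unstable, so they also cover marginal attractors.

We first locate the states. Let $\tan\vartheta=\Omega T/p$, so that $|H(i\Omega)|=\cos^p\vartheta$ and $\phi=p\vartheta$ modulo $2\pi$. Eliminating $q$ from Eq. (2) yields
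$$f(\Omega)\equiv\Omega-\omega_0+k\cos^p\vartheta\,\sin\phi-\Delta\tan\phi=0 .$$
Differentiation gives
$$\frac{|A|^2}{2q}D'(0)=b\cos\phi+T\cos\vartheta\,[\cos(2\phi+\vartheta)+q\cos\vartheta]=bf'(\Omega)\cos\phi .\tag{4}$$
Since $D(+\infty)=1$, a state with $f'<0$ is unstable.

Call a maximal $\Omega$-interval on which $\cos\phi>0$ a *lobe*. Because $d\phi/d\Omega=T\cos^2\vartheta$, an interval of length $L$ meets at most $LT/2\pi+2$ lobes. *A lobe on which $|\vartheta|<\pi/12$ contains at most one state that is not unstable.* To see this, write $f'=1+kTc-\Delta Td$, where $c=\cos^{p+1}\vartheta\cos(\phi+\vartheta)$ and $d=\cos^2\vartheta/\cos^2\phi$. Then
$$c_\vartheta=-(p+1)\cos^p\vartheta\,\sin(\phi+2\vartheta),\qquad (\ln d)_\vartheta=2(p\tan\phi-\tan\vartheta),$$
$$c_{\vartheta\vartheta}=-(p+1)\cos^{p-1}\vartheta\,[(p+1)\cos(\phi+3\vartheta)+\cos(\phi+\vartheta)],$$
and $\ln d$ is convex. As a function of $\vartheta$, $f'$ therefore increases for $\phi\le-\pi/4$, is concave for $|\phi|\le\pi/4$, and decreases for $\phi\ge\pi/4$. So $\{f'\ge0\}$ is an interval, and it holds at most one zero of $f$. For $n=\infty$ the same follows from the concavity of $f'=1+kT\cos\phi-\Delta T\sec^2\phi$.

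We next examine narrow distributions. Consider a sequence of states with $p\to\infty$ (or $p=\infty$) and $T\to\infty$, along which $\sigma,\Omega,b,q,\phi$ converge. We use the same letters for the limits and set $x=\sigma^2\Omega$. Then $e^{sT}F_\pm(s)\to e^{\sigma^2s^2/2\pm ixs}$ locally uniformly. For real $y$, put $X_\pm=P_\pm(iy)e^{\pm xy}$, and define multipliers $\mu_{1,2}(y)$ as the roots of
$$X_+X_-\,\mu^2-e^{-\sigma^2y^2/2}(X_++X_-)\,\mu+(1-q^2)e^{-\sigma^2y^2}=0 .\tag{5}$$
Suppose $X_+X_-\ne0$, and pass to a subsequence on which $e^{-iyT}\to\gamma$. Then
$$D(iy+\zeta/T)\to(1-\gamma\mu_1e^{-\zeta})(1-\gamma\mu_2e^{-\zeta})$$
locally uniformly in $\zeta$. By Hurwitz's theorem, *the states are eventually unstable if some $|\mu_j(y)|>1$.*

To evaluate the multipliers, let
$$v=\sin^2\phi,\qquad G=q+\cos2\phi,\qquad M=1+q\cos2\phi,$$
$$E=|A|^2=M+qG=G^2+4v(1-v),\qquad E_1=\operatorname{Re}A^2=G+qM .$$
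Note that $M-qG=1-q^2$ and $M\ge G$. At $y=0$ the multipliers are $1$ and $(M-qG)/(M+qG)$.

Assume first that $q>0$ and $G>0$, and set $m=M/G\ge1$. Let $U=(X_++X_-)/2$ and $V=(X_+-X_-)/2i$. The parallelogram law for $\mu_1\pm\mu_2$ gives
$$\begin{aligned}\Psi&\equiv e^{\sigma^2y^2}|X_+X_-|^2(1-|\mu_1|^2)(1-|\mu_2|^2)\\&=e^{\sigma^2y^2}|X_+X_-|^2+e^{-\sigma^2y^2}(1-q^2)^2-2|U|^2-2|q^2U^2-(1-q^2)V^2| .\end{aligned}$$
Since $M^2-G^2=(1-q^2)\sin^22\phi$, the pair
$$Z_1=\frac{qMU-(1-q^2)V\sin2\phi}{G},\qquad Z_2=\sqrt{1-q^2}\;\frac{MV-qU\sin2\phi}{G}$$
is a hyperbolic rotation of $(qU,\sqrt{1-q^2}\,V)$. The last modulus in $\Psi$ is thus
$$|Z_1^2-Z_2^2|\le|Z_1|^2+|Z_2|^2=q^2|U|^2-(1-q^2)|V|^2+2|Z_2|^2 .$$
This is an equality up to $O(y^3)$, because $Z_1(0)=qG$, $Z_2(0)=0$ and $Z_2'(0)$ is imaginary.

Now use $X_+X_-^*=(A^2+b^2y^2)e^{2i\phi}$. We find $\Psi\ge\Phi$ and $\Psi=\Phi+O(y^3)$, where
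$$\begin{aligned}\Phi={}&e^{\sigma^2y^2}(E^2+2E_1b^2y^2+b^4y^4)+e^{-\sigma^2y^2}(1-q^2)^2-m^2\Sigma\\&-2b^2y^2[\cos2\phi-(1-q^2)E_1/G^2]+\text{const},\end{aligned}\tag{6}$$
$$\Sigma=|X_+|^2+|X_-|^2=2(E+b^2y^2)\cosh2xy-4(1-q)by\sin\phi\,\sinh2xy ,$$
and $\Phi(0)=0$. The identity $G^2(E_1-\cos2\phi)+(1-q^2)E_1=M^2(2q+\cos2\phi)$ then gives $\Phi=4m^2\Gamma y^2+O(y^4)$, with
$$\boxed{\ \Gamma=\sigma^2qG^3/M-Ex^2+2(1-q)bx\sin\phi+(q-v)b^2\ }\tag{7}$$

In each of the following cases a multiplier exceeds one in modulus at some small $y$, so the states are eventually unstable.

1. $q>0$, $G>0$ and $\Gamma<0$. Here $\Psi<0$.
2. $q>0$ and $G<0$. The second multiplier at $y=0$ exceeds one.
3. $0<q<1$, $G=0$ and $b\ne2x\sin\phi$. Here $\mu_1+\mu_2=2+O(y)$ and $(1-\mu_1)(1-\mu_2)=iCy+O(y^2)$, with $C=2q\cos\phi\,(b-2x\sin\phi)/E\neq0$. Thus $\mu=1\pm\sqrt{-iCy}+O(y)$.
4. $q=0$ and $x\ne b\sin\phi$. Here $|\mu|^2=1\mp2(x-b\sin\phi)y+O(y^2)$.
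5. $A=0$ (that is, $q=1$ and $\cos\phi=0$) and $0<b<2|x|$. Here $|\mu_1|\to2|x|/b$ as $y\to0$.

We can now prove a bound that holds at every coupling strength.

**Result 1.** *For each $\epsilon>0$ there is an $n_\epsilon$ with the following property. For finite $n\ge n_\epsilon$ and all $k,\Delta,\omega_0,T$, a coherent state is unstable if*
$$\sigma|\Omega|\ge1+\epsilon\quad\text{and}\quad\sigma|\Omega-\omega_0|\ge\epsilon+\frac1{\sigma|\Omega|}.\tag{8}$$
*As $n\to\infty$, uniformly in these parameters,*
$$\mathcal N\le\left(1+2^{-1/2}+o(1)\right)\frac{T}{\pi\sigma}.$$
*If also $\sigma\omega_0\to0$, then $\mathcal N\le(1+o(1))\,T/\pi\sigma$ uniformly in $k$ and $\Delta$.*

*Proof.* Suppose a sequence of states with $n\to\infty$ satisfies (8) and none is unstable. Choose units with $\sigma=1$, so $T=\sqrt p$ and $x=\Omega$. By complex conjugation we may take $\Omega>0$. Equations (2) and (8) give
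$$b\le2/\epsilon,\qquad b\le(1+q)x|\sin\phi|/(1+\epsilon).\tag{9}$$

Suppose $\Omega$ is bounded, and pass to a limit. If $q>0$ and $G>0$, write $b=ux\sin\phi$ with $|u|\le2$. Equation (7) becomes
$$\Gamma=G^2(q/m-x^2)-x^2v(2-u)\,[2(1-q)+(2+u)(q-v)] .$$
The square bracket is linear in $u$. It equals $2(1-q)$ at $u=-2$ and $2G$ at $u=2$, so it is nonnegative. Hence $\Gamma<0$ and case 1 applies. By (9), every other limit falls under cases 2–5, unless $A=b=0$.

Two regimes remain: $\Omega\to\infty$, or $\Omega$ bounded with $A,b\to0$. Equation (5) is not available for them, and we treat them together in three steps.

*Step 1.* Call $\nu>0$ admissible if $\big|\nu-|\operatorname{Im}A|/b\big|\ge\nu/6$. For any $\nu$, at least one of $\nu$ and $3\nu/2$ is admissible. We claim there are admissible $\nu$ such that
$$|\ell_-(i\nu)|\to\infty,\qquad\Lambda\equiv p\Omega\nu/R^2\to\infty,\qquad R\equiv|T+\nu+i\Omega| .$$
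If $\Omega\to\infty$, take $\nu=\Omega$ when it is admissible. Then $|\ell_-|\ge(1+\Omega^2/2)/(2+b\Omega)$. Otherwise take $\nu=3\Omega/2$. In that case $b\nu<2$, so $|P_-|\le4$, while $|F_-|=[(p+\Omega^2)/(p+\Omega^2/4)]^{p/2}\to\infty$. In the second regime, $|\ell_-(i\nu)|\to\infty$ uniformly for bounded $\nu$, so we let $\nu\to\infty$ slowly enough, with $\nu\le T$.

On the half-line $s\in i\nu+[0,\infty)$, admissibility and the triangle inequality give
$$|P_\pm|\ge b\nu/6,\qquad|P_\pm|\ge(b\nu+|A|)/13,\qquad|P_-|\le13|P_+| .\tag{10}$$

*Step 2.* For real $s>0$ we have $D=|\ell_+|^2(|\ell_+^{-1}-1|^2-q^2)$, and this must be positive. As $s$ runs over $[0,\nu]$, the argument of $F_+$ changes by at least $\Lambda$, while that of $P_+$ changes by less than $\pi$. So $\ell_+^{-1}$ is real and positive at some $s_*\in(0,\nu]$. There $\ell_+^{-1}>|A|\ge1-q$, and $D>0$ forces $\ell_+^{-1}>1+q$. Therefore
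$$b\nu+|A|\ge|F_+(s_*)|\ge(|T+i\Omega|/R)^p .\tag{11}$$

*Step 3.* Choose $s_0$ on the half-line with $|\ell_-(s_0)|=2$, and let $w=T+s_0-i\Omega$. Since $|F_-(s_0)|=(|T+i\Omega|/|w|)^p$, Eqs. (10) and (11) give $|w|\le2R$. Hence, at $s_0$,
$$|\ell_+|\le26\,(1+4\Omega\nu/|w|^2)^{-p/2}\le26/(1+\Lambda/2)\to0 .$$
Put $s=s_0+\zeta w/p$ with $\zeta$ bounded. By (10), the relative change in $P_\pm$ is at most $12|\zeta|/\Lambda$. The function $F_+$ changes by a bounded factor, and $F_-$ by the factor $(1+\zeta/p)^{-p}$.

Along a subsequence, then, $D\to1-Le^{-\zeta}$ with $|L|=2$, and $w/|w|\to e^{i\alpha}$ with $|\alpha|\le\pi/2$. One of the zeros $\zeta=\ln L+2\pi ij$ has $\operatorname{Re}(\zeta e^{i\alpha})>0$. Hurwitz's theorem gives a zero of $D$ with $\operatorname{Re}s>0$. This contradiction proves the first claim.

To count the remaining states, we may assume $\sigma\omega_0\to x_0\in[0,\infty]$. If $x_0$ is finite, the values of $\sigma\Omega$ not excluded by (8) are bounded, so $\vartheta\to0$ and each lobe contributes at most one state. As $\epsilon\to0$ these values shrink to the set $\{|x|\le1\}\cup\{|x(x-x_0)|\le1\}$. Its length is
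$$1+\tfrac12\Big(x_0+\sqrt{x_0^2+4}\Big)\quad(x_0\le2),\qquad 2+\tfrac12\Big(\sqrt{x_0^2+4}-\sqrt{x_0^2-4}\Big)\quad(x_0\ge2).$$
This equals $2$ at $x_0=0$ and never exceeds $2+\sqrt2$. Multiplying by $T/2\pi\sigma$ gives the two bounds.

If $x_0=\infty$, the band near $\omega_0$ meets only $o(T/\sigma)$ lobes, so it suffices to bound the number of zeros of $f$ per lobe by an absolute constant. We use Khovanskii's theorem [15]. Let $t_1,\dots,t_J$ be real analytic on an interval, with each $t_j'$ a polynomial in $t_1,\dots,t_j$. Then the number of isolated zeros of a polynomial in the $t_j$ is bounded in terms of $J$ and the degrees alone. The theorem applies to $f$ with the chain $\tan\vartheta$, $\cos^p\vartheta$, $\tan p\vartheta$, $\cos p\vartheta$. ∎

When the central frequency is small compared with $k$ and $1/\sigma$, the sign of $\Gamma$ decides stability. Fix $\eta=2\Delta/k\in(0,1)$. For $\Omega\ge0$, consider the limiting form of Eq. (2),
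$$(1-q)\cos\phi=\eta e^{\xi/2},\qquad(1+q)\sin\phi=-b\Omega,\qquad b=\frac2ke^{\xi/2},\qquad\xi=\sigma^2\Omega^2 .\tag{12}$$
On its solutions, $b^2\xi=\sigma^2(1+q)^2v$ and
$$\Gamma=\sigma^2\,[\,qG^3/M-E\xi-2(1-q^2)v\,]+(q-v)b^2 .\tag{13}$$

**Result 2.** *The solutions of Eq. (12) with $q>0$ and $G>0$ form a single branch starting at $\Omega=0$. On it $\Gamma$ has exactly one zero $\Omega_c$. At fixed $k$ and $\Delta$, $\Omega_c$ decreases strictly with $\sigma$. Let $n\to\infty$ (or $n=\infty$), $kT\to\infty$ and $\omega_0(\sigma+1/k)\to0$, with $\eta$ fixed. Then*
$$\mathcal N\sim\Omega_cT/\pi .\tag{14}$$

*Proof.* We allow the limiting value $b=0$. Put $\alpha=\eta e^{\xi/2}$ and $\beta=b\Omega$. Equation (12) reads $\beta+2\sin\phi-\alpha\tan\phi=0$. Its $\phi$-derivative is $2\cos\phi-\alpha\sec^2\phi$, which is positive only on an interval and equals $G/\cos\phi$ at a solution. So a solution with $G>0$ is unique and nondegenerate. Also,
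$$G\,d|\phi|=\sin|\phi|\,d\alpha+\cos\phi\,d\beta,\qquad-G\,dq=(1+q)\cos\phi\,d\alpha+(1-q)\sin|\phi|\,d\beta .$$
Thus, as $\alpha$ and $\beta$ grow, $v$ and $m$ increase while $q$, $G$ and $E$ decrease. Any solution with $q,G>0$ can therefore be continued back to $\Omega=0$, where $\Gamma>0$. The branch ends at a finite $\Omega$ where $qG\to0$, and there (13) has a negative limit.

We next show that, for $\sigma>0$,
$$\Gamma\ge0\quad\Longrightarrow\quad v<q,\qquad m(q-v)\le q(1-v),\qquad m\xi\le q .\tag{15}$$
Scale time so that $\sigma=1$. If $v\ge q$, then $G\le1-q$ and (13) is negative. The second inequality follows from $M=1-q+2q(1-v)$ and $G=1-q+2(q-v)$. The third follows from the second and the rearrangement
$$\Gamma=G^2(q/m-\xi)+\Big(2v+\frac{b^2}{1+q}\Big)\big[(1+q)(q-v)-2(1-v)\xi\big].$$

For $b>0$, write
$$\frac{\Gamma}{Eb^2}=\frac{\sigma^2}{b^2}\,\frac{qG}{m(m+q)}-\frac{\sigma^2\xi}{b^2}+\frac{q-v}{E}-\frac{2(1-q)\xi}{(1+q)E}.\tag{16}$$
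The ratio $(q-v)/E$ increases with $q$ and decreases with $v$, since $E>2G(q-v)$ and $E>4q(q-v)$. Hence (16) decreases strictly along the branch while $\xi\le1$. By (15), $\Gamma<0$ for $\xi\ge1$. So $\Gamma$ changes sign exactly once. For $b=0$ this is immediate from $\Gamma=\sigma^2(1+q)^2(q-\xi)$.

Now divide (16) by $\xi$, fix $\Omega=\Omega_c$, and lower $\sigma$. This lowers $\xi$, $b$, $\alpha$ and $\beta$, and all four terms increase. Thus $\Gamma$ becomes positive, which proves that $\Omega_c$ decreases with $\sigma$.

The main step is that *$\Gamma>0$ implies $|\mu_{1,2}(y)|<1$ for every $y\ne0$.* The multipliers tend to zero as $|y|\to\infty$, so it suffices to show $\Phi>0$. For $\sigma=0$ we have $\Phi=4m^2\Gamma y^2+b^4y^4$. Otherwise take $\sigma=1$ and let $c_j=4^jj!/(2j)!$. By (6), for $j\ge2$ the coefficient of $y^{2j}/j!$ in $\Phi$ is $B_j-C_j$, where
$$B_j=E^2+(-1)^j(1-q^2)^2+2jE_1b^2+j(j-1)b^4\ \ge\ 4qMG+4E_1b^2+2b^4,$$
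$$C_j=2m^2\xi^{j-1}\big[c_jE\xi+jc_{j-1}b^2+2jc_j(1-q^2)v\big].$$
For $j\ge2$ we have $c_j\le4/3$, $jc_{j-1}\le4$ and $jc_j\le8/3$. With (15), this gives
$$C_j\le\tfrac83mq\,[E\xi+2(1-q^2)v]+8mqb^2+\tfrac{16}3m^2\xi(1-q^2)v .$$
Let $\lambda=q(1-v)$. The three terms are bounded as follows.

- Since $\Gamma>0$ and $m(q-v)\le\lambda$, the first is at most $\frac83(q^2G^2+\lambda b^2)$.
- From $b^2\xi=(1+q)^2v$ and $m\xi\le q$ we get $b^2\ge4mv$. So the second is at most $8\lambda b^2+2b^4$.
- The third equals $\frac{16}3(m\xi)^2b^2(1-q)/(1+q)$, which is at most $\frac83\lambda b^2$.

Finally, $E_1=4\lambda-(1-q)^2(2v-1)\ge4\lambda-q^2(1-q)^2\ge15\lambda/4$. Hence
$$B_j-C_j\ge4qMG-\tfrac83q^2G^2+\big(15-\tfrac{40}3\big)\lambda b^2>0,$$
and $\Phi>0$ for $y\neq0$.

To deduce (14), choose units with $\sigma+2/k=1$, so that $T\to\infty$ and $\omega_0\to0$. We may assume that $\sigma$ converges, because the unique sign change $\Omega_c$ depends continuously on $\sigma\in[0,1]$.

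States that are not unstable have bounded $\Omega$. This follows from $|\Omega-\omega_0|\le k$ when $\sigma\le1/2$, and from Result 1 otherwise. Their limits solve (12), where $x\sin\phi\le0$. Cases 2–4 exclude $G\le0$ and $q=0$, and case 1 then gives $|\Omega|\le\Omega_c$. Counting lobes gives the upper bound in (14).

Conversely, by nondegeneracy, every lobe in $|\Omega|\le\Omega_c-\epsilon$ eventually contains a state close to the branch or its mirror image. Take any convergent sequence of such states. On $s=iy$, consider the roots of
$$\mu^2-(\ell_++\ell_-)\mu+(1-q^2)\ell_+\ell_-=0 .$$
After multiplication by $e^{iyT}$, they converge to the multipliers (5). They eventually have modulus less than one for all $y\neq0$, as we check in three ranges.

- For large $|y|$ they are uniformly small, since $|H(iy)|^2\le(1+\sigma^2y^2)^{-1}$, $|P_\pm|\ge\max(\cos\phi,\,b|y|-1)$ and $\sigma+b\ge1$.
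- On compact sets avoiding $y=0$, convergence suffices.
- Near $y=0$, one root stays inside the unit circle. The other is simple, and its squared modulus is even in $y$ and equals one at $y=0$. It converges with two derivatives to a function whose second derivative at $0$ is negative.

Hence, for $0\le t<1$, the function $1-t(\ell_++\ell_-)+t^2(1-q^2)\ell_+\ell_-$ has no imaginary zeros. By continuity from $t=0$, it has no zeros with $\operatorname{Re}s>0$. Letting $t\to1$ gives the same for $D$. The only imaginary zero of $D$ is $s=0$, and it is simple by (4). These states are therefore stable, and there are $(\Omega_c-\epsilon+o(1))T/\pi$ of them. ∎

Three limits of Eq. (14) are explicit. For uniform delay, $\Gamma>0$ reduces to $\sin^2\Omega T<|z|^2$, and
$$\mathcal N\sim\frac{kT}{2\pi}\,(2-\eta^{2/3})\sqrt{1-\eta^{2/3}} .$$
For $k\sigma\to\infty$, we have $\mathcal N\sim\sqrt{\xi_c}\;T/\pi\sigma$, where $\xi_c+\eta e^{\xi_c/2}=1$. For nearly identical oscillators, $\eta\to0$, we find $\Gamma\to(1-\xi)(4\sigma^2+b^2)\cos^2\phi$. Then $\Omega_c$ tends to the smaller of $1/\sigma$ and the root of $\Omega=ke^{-\sigma^2\Omega^2/2}$. In this last case the count grows as $kT/\pi$ while $k\sigma\ll1$, and saturates at $T/\pi\sigma$ once $k\sigma\ge\sqrt e$.

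At strong coupling we can dispense with the limit $n\to\infty$.

**Result 3.** *Fix any finite $n\ge1$ and any $\Delta,\omega_0,T$. For all sufficiently large $k$,*
$$2\left\lfloor\frac{\sqrt{n-1}}{2\pi}\right\rfloor+1\ \le\ \mathcal N\ \le\ 2\left\lfloor\frac{\sqrt{n+50}}{2\pi}\right\rfloor+1 .\tag{17}$$

*Proof.* Let $k\to\infty$. If $\Omega$ stays bounded, then $b\to0$, and Eq. (2) gives $\phi\to0$ and $q\to1$. Thus $\vartheta\to2\pi j/p$ with $|j|<p/4$. Each such $j$ yields exactly one state, because the limit of $f/k$ has a simple zero there.

If $\Omega\to+\infty$, then $\sin\phi<0<\cos\phi$ while $p\vartheta\uparrow p\pi/2$. This requires $p$ to be divisible by $4$, and gives $\phi\to0$, $b\Omega\to0$ and $q\to1$. We include it as $j=p/4$. By symmetry it suffices to treat $j\ge0$.

In the variable $\zeta=(sT/p)\cos\vartheta$, Eq. (3) tends to $1-F$, where
$$F=\tfrac12(F_++F_-),\qquad F_\pm=(\zeta+e^{\pm i\vartheta})^{-p},\qquad\vartheta=2\pi j/p .$$
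For $j<p/4$ the convergence is uniform on $\operatorname{Re}\zeta\ge0$ and near $\zeta=0$. For $j=p/4$ it is locally uniform on $\operatorname{Re}\zeta>0$.

First suppose $4\pi^2j^2\le n-1$, so that $(p+2)\sin^2\vartheta<1$. For $y\ne0$, put $a=p/2$, $t=y^2/(1+y^2)$ and $u=2y\sin\vartheta/(1+y^2)$. Then $u^2<2t/(a+1)$. With $(a)_l$ the rising factorial,
$$|F(iy)|\le\tfrac12(1-t)^a\sum_\pm(1\pm u)^{-a}=(1-t)^a\sum_l\frac{(a)_{2l}}{(2l)!}u^{2l}<(1-t)^a\sum_l\frac{(a)_l}{l!}t^l=1 .$$
The strict inequality uses $2(a+r)\le(a+1)(r+1)$ for $r=l,\dots,2l-1$. By the maximum principle, the only zero of $1-F$ with $\operatorname{Re}\zeta\ge0$ is the simple zero at the origin. Since $D(0)=0$, the state is stable for large $k$.

Now suppose $4\pi^2j^2>n+50$. Write $\zeta+e^{-i\vartheta}=\rho e^{-i\alpha}$. For an integer $0\le l<j$, consider the region
$$|p\alpha-2\pi l|\le\pi/2,\qquad\cos\vartheta/\cos\alpha\le\rho\le1 .$$
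In it $\operatorname{Re}\zeta\ge0$ and $\operatorname{Im}\zeta>0$, so $|F_+|<|F_-|$. A branch of $\ln F$ is
$$-p\ln\rho+i(p\alpha-2\pi l)+\ln\tfrac12(1+F_+/F_-).$$
Its imaginary part has opposite signs on the two radial sides, and its real part is negative on $\rho=1$. If $|F|>1$ on the fourth side, where $\zeta=iy$, then the Poincaré–Miranda theorem gives a root of $F=1$ with $\operatorname{Re}\zeta>0$. The state is then unstable for large $k$. We verify $|F|>1$ on that side in two cases.

If $p\vartheta^2\ge3$, take $l=0$. Since $p\ge4$, we have $|F_-|\ge e^{3/2}(1-\pi^2/8p)>3$, while $|F_+|<1$. For $\vartheta=\pi/2$ the fourth side shrinks to the pole of $F_-$, and we replace it by a small arc.

If $p\vartheta^2<3$, take $l=j-1$. Here $j\ge2$, so $p\ge53$. On the fourth side $y=\sin(\vartheta-\alpha)/\cos\alpha$, with $\vartheta-\alpha\le5\pi/2p$ and $\cos^2\alpha\ge50/53$. Hence $Y\equiv py^2\le66/p<5/4$. Write $F_-/F_+=e^{2\chi+i\psi}$. From the moduli of $F_\pm$ and the relation $F_+F_-^*=(1+y^2e^{-2i\vartheta})^{-p}$,
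$$|F_+F_-|\ge e^{-Y},\qquad|\psi|\le2Y\sin\vartheta,\qquad\chi\ge\frac{py\sin\vartheta}{1+y^2}.$$
Thus $\chi^2-\psi^2/4\ge\kappa Y$, where
$$\kappa=p(1-3y^2)\sin^2\vartheta\ge p\vartheta^2-15/p>1+34/p>1+Y/2 .$$
Since $|F|^2=|F_+F_-|\,[\cosh^2\chi-\sin^2(\psi/2)]$ and $\cosh^2\chi\ge1+\chi^2+\chi^4/3$, we obtain
$$e^Y|F|^2\ge1+Y+\tfrac56Y^2>e^Y\qquad(0<Y\le5/4).$$
Counting the integers $j$ gives (17). ∎

The two sides of (17) differ by at most two, and they agree for a set of $n$ of density one. For the values $n=100$, $500$ and $1000$ used in Ref. [5], strong coupling produces $51$, $251$ and $501$ coherent states. Exactly $3$, $7$ and $11$ of them are attractors. Most attractors are therefore lost through instability, not through the disappearance of solutions. Combining Results 1 and 3 gives, at fixed $T$, $\Delta$ and $\omega_0$,
$$\max_k\mathcal N\sim\frac{T}{\pi\sigma}\qquad(\sigma\to0).$$

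In conclusion, the loss of coherent attractors observed in Ref. [5] obeys quantitative laws: (i) stable frequencies are confined by (8) at every coupling strength; (ii) the largest attainable number of attractors is asymptotic to $T/\pi\sigma$; (iii) the crossover from uniform delay is given by Eqs. (12)–(14) and is monotonic in the spread; and (iv) the strong-coupling count is fixed by (17). These results concern uniformly rotating states of Eq. (1) and do not exclude attractors with time-dependent amplitude. When $\sigma\omega_0$ does not tend to zero, they place the constant multiplying $T/\pi\sigma$ between $1$ and $1+2^{-1/2}$, and its exact value remains open.
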